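\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\BMO}{BMO}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf A short proof of optimal regularity for stable solutions\\
to semilinear elliptic equations in $\R^n$ with $n\ge10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract.}\quad Let $f\ge0$ be locally Lipschitz. We give a short,
self-contained proof of the theorem of Peng, Zhang and Zhou that the $L^1$ norm of a
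stable solution to $-\Delta u=f(u)$ controls
\begin{itemize}
\item its BMO norm if $n=10$,
\item its endpoint Morrey norm if $n\ge11$,
\end{itemize}
both in the interior and, for zero Dirichlet data, on smooth convex domains.
One pointwise inequality replaces the interpolation and iteration arguments behind the
energy estimate, and Minkowski's inequality replaces Adams' theorem on Riesz potentials.
We also recover the sharp Liouville property.
\end{minipage}
\end{center}

\section{Introduction}

Fix an open set $\Omega\subset\R^n$ and a locally Lipschitz function $f\colon\R\to\R$.
This paper concerns solutions $u\in C^2(\Omega)$ to
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in }\Omega
\end{equation}
that are \emph{stable}, meaning that
\begin{equation}\label{stab}
\int_\Omega f'_-(u)\xi^2\,dx\le\int_\Omega|D\xi|^2\,dx
\quad\forall\xi\in C_c^\infty(\Omega),
\qquad\text{where } f'_-(t)=\liminf_{\tau\to0}\frac{f(t+\tau)-f(t)}{\tau}.
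\end{equation}

The regularity theory of such solutions began with Crandall and Rabinowitz \cite{CR},
and was later driven by questions of Brezis and V\'azquez \cite{B,BV} on extremal
solutions. Boundedness results were obtained by Nedev \cite{N} for $n\le3$, by Cabr\'e
\cite{C10} for $n\le4$, and by Cabr\'e and Capella \cite{CC} for radial solutions with
$n\le9$. For $f\ge0$, Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} reached the full
range $n\le9$ without symmetry.

From dimension $10$ on there is no $L^\infty$ estimate, and one works instead with
\begin{align*}
\|u\|_{\BMO(U)}&=\sup_{y\in U,\,r>0}\ \inf_{a\in\R}\fint_{U\cap B_r(y)}|u-a|\,dx,\\
\|u\|_{M^{p,\beta}(U)}&=\sup_{y\in U,\,r>0}
\Big(r^{\beta-n}\int_{U\cap B_r(y)}|u|^p\,dx\Big)^{1/p}.
\end{align*}
We write $B_r=B_r(0)$, and $u_E=\fint_Eu\,dx$ for the mean of $u$ over $E$. Set
\[
\gamma=\frac n2-2-\sqrt{n-1},
\]
so that $\gamma=0$ for $n=10$ and $\gamma>0$ for $n\ge11$. In the second case put
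\begin{equation}\label{pn}
p_n=\frac{2(n-2\sqrt{n-1}-2)}{n-2\sqrt{n-1}-4}=2+\frac2\gamma,
\qquad\text{and note that}\quad 2+\frac4{p_n-2}=p_n\gamma<n.
\end{equation}
Estimates in $M^{p,2+4/(p-2)}$ for $p<p_n$, with $p_{10}=\infty$, were proved in
\cite{CFRS}. Peng, Zhang and Zhou \cite[Theorem 1.2]{PZZ} settled the endpoint, and they
report that Figalli and Mayboroda found the interior BMO bound independently.
Our aim is a simpler proof of their theorem.

\begin{thm}[\cite{PZZ}]\label{main}
Let $n\ge10$ and let $f\ge0$ be locally Lipschitz. Write $X=\BMO$ if $n=10$, and
$X=M^{p_n,2+4/(p_n-2)}$ if $n\ge11$.
\begin{enumerate}
\item[\rm(i)] Every stable solution $u\in C^2(B_1)$ to \eqref{eq} in $B_1$ satisfies
\[
\|u\|_{X(B_{1/2})}\le C(n)\|u\|_{L^1(B_1)}.
\]
\item[\rm(ii)] If $\Omega$ is bounded, smooth and convex, then every positive stable
solution $u\in C^2(\overline\Omega)$ to \eqref{eq} with $u=0$ on $\partial\Omega$ satisfies
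\[
\|u\|_{X(\Omega)}\le C(n,\Omega)\|u\|_{L^1(\Omega)}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{PZZ}, part (ii) is stated for nondecreasing $f$. That hypothesis plays no role
below. The spaces $X$ match the singular stable solutions $-2\log|x|$ for $n=10$ and
$|x|^{-\gamma}-1$ for $n\ge11$; see \cite{BV}.
\end{rem}

The same tools give the Liouville property \cite[Theorem 1.5]{PZZ}, whose radial case is
due to Villegas \cite{V}.

\begin{thm}[\cite{PZZ}]\label{liou}
Let $n\ge10$, let $f\ge0$ be locally Lipschitz, and let $u\in C^2(\R^n)$ be a nonconstant
stable solution to \eqref{eq} in $\R^n$. There is $c>0$ such that, for all large $R$,
\[
\fint_{B_{4R}\setminus B_R}|u|\,dx\ge
\begin{cases}c\log R&\text{if }n=10,\\ cR^{-\gamma}&\text{if }n\ge11.\end{cases}
\]
\end{thm}

\subsection{Ideas of the proofs}

Everything rests on two estimates. Both are known, and both are proved in full here.
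The first is the energy decay of \cite{PZZ}.

\begin{lem}\label{decay}
Let $n\ge10$ and let $u\in C^2(\Omega)$ be a stable solution to \eqref{eq}. If
$B_{2t}(y)\Subset\Omega$ and $0<r\le t$, then
\[
\fint_{B_r(y)}|Du|^2\,dx\le C(n)\Big(\frac tr\Big)^{2+2\gamma}
\fint_{B_{2t}(y)\setminus B_t(y)}|Du|^2\,dx.
\]
\end{lem}

Its proof in Section 2 is a condensed form of the original one. It uses the test function
$(x\cdot Du)\eta$ of \cite{CFRS}, with the truncated power $\eta$ of \cite{PZZ}.
The second estimate is the deeper of the two.

\begin{lem}\label{grad}
Let $n\ge2$, $q=\frac{2n}{n-1}$ and $f\ge0$, and let $U\Subset\Omega$ be bounded open
sets. Every stable solution $u\in C^2(\Omega)$ to \eqref{eq} satisfies
\[
\|Du\|_{L^q(U)}\le C(n,U,\Omega)\|u\|_{L^1(\Omega)}.
\]
\end{lem}

The $L^2$ version of this lemma is imported into \cite{PZZ} from
\cite[Proposition 2.5]{CFRS}. The proof there passes through an estimate on level sets,
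a $W^{1,2+\eps}$ bound, a $W^{1,1}$ bound for superharmonic functions, and Simon's
absorption lemma applied over all sub-balls. The simplest earlier proof that we know is
Cabr\'e's \cite{C22}. It combines Hessian bounds with two interpolation lemmas on cubes,
and again ends with Simon's lemma. The exponent $2n/(n-1)$ appears in the recent work of
Huang, Zhou and Zou \cite[Theorem 1.1]{HZZ}. They extend the lemma and
Theorem \ref{main}(i) to sign-changing $f$, with an extra term on the right-hand side, using
level sets and the Michael--Simon inequality. To pass from the gradient to the Morrey
norm of $u$, both \cite{PZZ} and \cite{HZZ} invoke estimates for Riesz potentials on
Morrey spaces, which go back to Adams \cite{A}.

Our proof is simpler at two points.

First, Lemma \ref{grad} is proved with one cut-off function $\zeta$ at one scale
(Section 3). As in \cite{CFRS,C22}, we start from the Sternberg--Zumbrun inequality
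\cite{SZ} and the field $|Du|Du$, which bound $|Du|^2$ in $W^{1,1}$ by the energy.
This step loses one power of $\zeta$. We recover that power from the pointwise inequality
\[
\zeta^{3n}\le\eps\,\zeta^{3n+1}h^{1/n}+\eps^{-3n}h^{-3},\qquad h=\sqrt{1+u^2}.
\]
After multiplication by $|Du|^2\zeta$, the first term on the right is absorbed by
H\"older's inequality. The second is controlled because $h^{-3}|Du|^2\le\Delta(h-u)$.
High powers of cut-offs are a standard device, and weighted gradient bounds of this kind
are familiar from equations with measure data \cite{BG}. Together they take the place of
all the intermediate results listed above.

Second, we use Lemma \ref{grad} again on small balls (Section 4). This upgrades the decay
of $Du$ from $L^2$ to $L^q$ at the same rate. Since $q>2$, the exponent $p_n$ is then no
longer critical for the embedding, and Minkowski's inequality suffices. No Riesz potential
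estimate or maximal function is needed.

Near the boundary we follow \cite{PZZ} in using the classical moving planes bound, and we
include its proof. Apart from calculus, the proof of Theorem \ref{main} thus quotes only
the Sobolev and Poincar\'e inequalities and the strong maximum principle.
Theorem \ref{liou} is deduced in Section 5.

We often use the following invariance. If $u$ is a stable solution, $\lambda,t>0$ and
$a\in\R$, then $\lambda(u(y+t\,\cdot)-a)$ is a stable solution for the nonlinearity
$\lambda t^2f(a+\cdot/\lambda)$, which is nonnegative when $f$ is. In particular, when
proving a bound by $\|u\|_{L^1}$ we may assume that this norm equals $1$.

\section{Proof of Lemma \ref{decay}}

Stability enters only through the next two inequalities, from \cite{SZ} and \cite{CFRS}
respectively. One computation gives both.

\begin{lem}\label{test}
Let $u\in C^2(\Omega)$ be a stable solution to \eqref{eq}, and let $v=x\cdot Du$.
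For every Lipschitz function $\eta$ with compact support in $\Omega$,
\begin{align}
\int\big(|D^2u|^2-|D|Du||^2\big)\eta^2\,dx&\le\int|Du|^2|D\eta|^2\,dx,\label{sz}\\
2\int v\,\Delta u\,\eta^2\,dx&\le\int v^2|D\eta|^2\,dx.\label{dil}
\end{align}
\end{lem}

\begin{proof}
The function $W=f'_-(u)$ is locally bounded, so \eqref{stab} extends to compactly
supported Lipschitz $\xi$. Moreover $D(f(u))=WDu$ wherever $f(u)$ is differentiable,
hence a.e. Indeed, at such a point $x$ both sides vanish if $Du(x)=0$, and otherwise $f$
is differentiable at $u(x)$. So, in the weak sense,
\[
\Delta V+WV=G\qquad\text{for }(V,G)=(Du,0)\text{ and for }(V,G)=(v,2\Delta u).
\]
Test this equation with $V\eta^2$, use $V\cdot\partial_iV=|V|\,\partial_i|V|$, and apply
\eqref{stab} with $\xi=|V|\eta$:
\[
\int\Big[(G\cdot V+|DV|^2)\eta^2+2|V|\eta\,D|V|\cdot D\eta\Big]dx
=\int W|V|^2\eta^2\,dx\le\int|D(|V|\eta)|^2\,dx.
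\]
Expanding the last square cancels the mixed term and leaves
\[
\int\big(G\cdot V+|DV|^2-|D|V||^2\big)\eta^2\,dx\le\int|V|^2|D\eta|^2\,dx.
\]
This is \eqref{sz} for the first pair. For the second it is \eqref{dil}, as
$|D|v||=|Dv|$ a.e.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decay}]
We may take $y=0$ and $t=1$. Insert Pohozaev's identity
\[
2v\Delta u=(n-2)|Du|^2-\dv(|Du|^2x-2vDu)
\]
into \eqref{dil} and integrate by parts:
\begin{equation}\label{poh}
\int\Big[(n-2)|Du|^2\eta^2+2\eta\,(|Du|^2x-2vDu)\cdot D\eta-v^2|D\eta|^2\Big]dx\le0.
\end{equation}
Let $k=1+\sqrt{n-1}$, so that $n-2=k^2-2k$ and $k\ge4$. Choose
$\eta=\max\{|x|,r\}^{-k}$ in $B_1$ and $\eta=(2-|x|)_+$ outside $B_1$.
The integrand of \eqref{poh} equals $(n-2)r^{-2k}|Du|^2$ in $B_r$, and it is at least
$-C|Du|^2$ in $B_2\setminus B_1$. In $B_1\setminus B_r$ it equals
\[
k(k-4)|x|^{-2k}\Big(|Du|^2-\frac{v^2}{|x|^2}\Big)\ge0.
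\]
Hence $r^{-2k}\int_{B_r}|Du|^2\,dx\le C\int_{B_2\setminus B_1}|Du|^2\,dx$.
This is the claim, since $n-2k=2+2\gamma$.
\end{proof}

\section{Proof of Lemma \ref{grad}}

Assume $\|u\|_{L^1(\Omega)}=1$. Put $g=|Du|$ and $A=(|D^2u|^2-|Dg|^2)^{1/2}$.
At a point where $g>0$, choose axes with $Du=ge_n$. There $\partial_ig=u_{in}$, so
$A^2=\sum_{i\le n,\,j<n}u_{ij}^2$, and $A$ bounds every entry of $D^2u$ except $u_{nn}$.
Thus $|u_{nn}-\Delta u|\le CA$ and $|Dg|\le|\Delta u|+CA$. Since $\Delta u\le0$,
\begin{equation}\label{point}
|D(g^2)|+\dv(gDu)=g\,(2|Dg|+\Delta u+u_{nn})\le CgA.
\end{equation}
Both $g^2$ and $gDu$ are $C^1$, and their derivatives vanish where $g=0$. So the left-hand
side of \eqref{point} is at most $CgA$ a.e.\ in $\Omega$.

Fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $U$. Set
$m=3n+1$ and $w=g^2\zeta^{m+1}$. Multiply \eqref{point} by $\zeta^{m+1}$ and integrate
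the divergence by parts. With $2gA\zeta\le g^2+A^2\zeta^2$ this gives
\[
\int|Dw|\,dx\le C\int\big(g^2\zeta^m+A^2\zeta^{m+2}\big)\,dx.
\]
By Sobolev's inequality, and \eqref{sz} with $\eta=\zeta^{1+m/2}$, we obtain
\begin{equation}\label{sob}
\|w\|_{L^{n/(n-1)}}\le C\int g^2\zeta^m\,dx.
\end{equation}

Now let $h=\sqrt{1+u^2}$, so that $\int_\Omega h\,dx\le|\Omega|+1$. Using
$\Delta u\le0$ once more,
\[
\Delta(h-u)=h^{-3}g^2+(u/h-1)\Delta u\ge h^{-3}g^2.
\]
Let $\eps>0$. At each point either $1\le\eps\zeta h^{1/n}$ or
$\zeta^{3n}\le\eps^{-3n}h^{-3}$. In both cases
\begin{equation}\label{key}
g^2\zeta^m\le\eps\,w\,h^{1/n}+\eps^{-3n}\zeta\,\Delta(h-u).
\end{equation}
Insert \eqref{key} into \eqref{sob}. H\"older's inequality in the first term and
integration by parts in the second yield
\begin{align*}
\|w\|_{L^{n/(n-1)}}
&\le C\eps\|w\|_{L^{n/(n-1)}}\Big(\int_\Omega h\,dx\Big)^{1/n}
+C\eps^{-3n}\int(h-u)\Delta\zeta\,dx\\
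&\le C\eps\|w\|_{L^{n/(n-1)}}+C\eps^{-3n},
\end{align*}
where $C=C(n,U,\Omega)$. The norm of $w$ is finite, as $w\in C_c(\Omega)$. Taking
$\eps=1/(2C)$ therefore bounds it by a constant. Since $w=|Du|^2$ on $U$, the lemma
follows.\qed

\section{Proof of Theorem \ref{main}}

We begin with concentric balls.

\begin{prop}\label{center}
Let $n\ge10$ and $f\ge0$, and let $u\in C^2(B_{10})$ be a stable solution to \eqref{eq}
with $\|u\|_{L^1(B_{10})}\le1$. Then, for $0<r\le1$,
\[
\fint_{B_r}|u-u_{B_r}|\,dx\le C(n)\quad\text{if }n=10,\qquad
\Big(\fint_{B_r}|u|^{p_n}\,dx\Big)^{1/p_n}\le C(n)r^{-\gamma}\quad\text{if }n\ge11.
\]
\end{prop}

\begin{proof}
Lemma \ref{grad} gives $\int_{B_9}|Du|^2\,dx\le C$. By Lemma \ref{decay} with $t=4$,
\begin{equation}\label{gs}
g_s(x):=\fint_{B_s(x)}|Du|\,dz\le Cs^{-1-\gamma}\qquad\forall x\in B_1,\ 0<s\le4.
\end{equation}
Poincar\'e's inequality then shows that
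\begin{equation}\label{osc}
\fint_{B_s}|u-u_{B_s}|\,dx\le Cs^{-\gamma}\qquad\forall\,0<s\le4,
\end{equation}
which settles the case $n=10$.

Let $n\ge11$ and $p=p_n$. Note that $p>q$, because $\gamma<n-1$. The derivative in $s$ of
$u_{B_s(x)}=\fint_{B_1}u(x+sz)\,dz$ is at most $g_s(x)$ in absolute value. So, by
\eqref{gs},
\begin{equation}\label{scales}
|u(x)|\le|u_{B_1(x)}|+\int_0^1g_s(x)\,ds\le Cr^{-\gamma}+\int_0^rg_s(x)\,ds
\qquad\forall x\in B_r.
\end{equation}
For $s\le r$ we use Jensen's inequality, then Lemma \ref{grad} for
$u(r\,\cdot)-u_{B_{4r}}$ on $B_2\Subset B_4$, and then \eqref{osc}:
\[
\fint_{B_r}g_s^q\,dx\le2^n\fint_{B_{2r}}|Du|^q\,dx
\le C\Big(\frac1r\fint_{B_{4r}}|u-u_{B_{4r}}|\,dx\Big)^q\le Cr^{-(1+\gamma)q}.
\]
Write $g_s^p=g_s^{p-q}g_s^q$ and bound the first factor by \eqref{gs}. As
$(1+\gamma)/p=\gamma/2$, we find
\[
\Big(\fint_{B_r}g_s^p\,dx\Big)^{1/p}\le Cs^{-1-\gamma}\Big(\frac sr\Big)^{q\gamma/2}.
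\]
Since $q>2$, the right-hand side is integrable over $0<s<r$, with integral $Cr^{-\gamma}$.
Minkowski's inequality applied to \eqref{scales} finishes the proof.
\end{proof}

For part (ii) we also need the following classical bound; see \cite{GNN,FLN} and
\cite[Proposition 3.2]{C10}. We move the planes as Berestycki and Nirenberg do in
\cite{BN}.

\begin{lem}\label{planes}
Let $\Omega$ and $u$ be as in Theorem \ref{main}{\rm(ii)}. There are $\rho,C>0$, depending
only on $\Omega$, such that $u(x)\le C\|u\|_{L^1(\Omega)}$ for all $x\in\Omega$ with
$\dist(x,\partial\Omega)<\rho/4$.
\end{lem}

\begin{proof}
Choose $\rho$ so that $\Omega$ has an interior tangent ball of radius $\rho$ at every
boundary point. Then $\Omega$ is a union of balls of radius $\rho$. For a unit vector $e$
let $b=b(e)=\max_{z\in\overline\Omega}z\cdot e$, and for $b-\rho<\lambda<b$ set
\[
\Sigma_\lambda=\{x\in\Omega:x\cdot e>\lambda\},\qquad
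x^\lambda=x-2(x\cdot e-\lambda)e,\qquad w_\lambda(x)=u(x^\lambda)-u(x).
\]
Any ball $B_\rho(z)\subset\Omega$ has $z\cdot e<\lambda$, so if it contains
$x\in\Sigma_\lambda$, it contains $x^\lambda$. Thus $w_\lambda$ is defined on
$\overline{\Sigma_\lambda}$, and $w_\lambda\ge0$ on $\partial\Sigma_\lambda$. It is
positive at a point of $\partial\Omega$ with $x\cdot e=b$, since there $x^\lambda$ lies in
the tangent ball. Also $|\Delta w_\lambda|\le L|w_\lambda|$, where $L$ is a Lipschitz
constant for $f$ on $[0,\max u]$.

We claim that $N_\lambda=\{x\in\Sigma_\lambda:w_\lambda(x)<0\}$ is empty. Testing with
the negative part $w_\lambda^-$ and using the H\"older and Sobolev inequalities, we get
\[
\int_{\Sigma_\lambda}|Dw_\lambda^-|^2\,dx\le L\int_{\Sigma_\lambda}(w_\lambda^-)^2\,dx
\le C(n)L|N_\lambda|^{2/n}\int_{\Sigma_\lambda}|Dw_\lambda^-|^2\,dx.
\]
So $N_\lambda$ is empty as soon as $C(n)L|N_\lambda|^{2/n}<1$. The set of
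$\lambda\in(b-\rho,b)$ with $N_\lambda=\emptyset$ therefore contains all $\lambda$ near
$b$, and it is relatively closed by continuity. It is also open: if $N_\lambda=\emptyset$,
then $w_\lambda>0$ in the convex set $\Sigma_\lambda$ by the strong maximum principle, and
hence $|N_\mu|\to0$ as $\mu\to\lambda$. This proves the claim.

Now let $\dist(x,\partial\Omega)<\rho/4$, and let $\nu$ be the outer normal at a boundary
point nearest to $x$. By convexity $(z-x)\cdot\nu<\rho/4$ for all $z\in\overline\Omega$.
Hence $b(e)-x\cdot e<\rho/2$ for every unit vector $e$ with
$|e-\nu|<\rho/(4\diam\Omega)$. For such $e$ and $0<t<\rho$, the claim with
$\lambda=x\cdot e-t/2$ gives $u(x)\le u(x-te)$. The points $x-te$ fill a cone in $\Omega$
whose volume depends only on $\Omega$. Integrating over this cone proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(U,\Omega)=(B_{1/2},B_1)$ in case (i) and $U=\Omega$ in case (ii), and assume
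$\|u\|_{L^1(\Omega)}=1$. There is $\delta>0$, depending only on $\Omega$, such that
$|u|\le C$ on $\{x\in U:\dist(x,\partial\Omega)<11\delta\}$. In case (i) this set is empty
for $\delta=1/22$, and in case (ii) we use Lemma \ref{planes}.

Let $y\in U$ and $0<r\le\delta$. If $\dist(y,\partial\Omega)<10\delta$, then $|u|\le C$ on
$U\cap B_r(y)$. Otherwise Proposition \ref{center} applies to
$\delta^nu(y+\delta\,\cdot)$. Either way,
\[
\inf_{a\in\R}\int_{U\cap B_r(y)}|u-a|\,dx\le Cr^n\quad\text{if }n=10,\qquad
\int_{U\cap B_r(y)}|u|^{p_n}\,dx\le Cr^{n-p_n\gamma}\quad\text{if }n\ge11.
\]

By convexity, $|U\cap B_r(y)|\ge c\min\{r,\delta\}^n$ for all $r>0$. For $n=10$ this gives
the BMO bound, where for $r>\delta$ we simply take $a=0$. For $n\ge11$, covering $U$ by
finitely many balls of radius $\delta$ centered in $U$ shows that
$\int_U|u|^{p_n}\,dx\le C$. Since $p_n\gamma<n$, the second inequality then holds for
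$r>\delta$ too. By \eqref{pn}, this is the Morrey bound.
\end{proof}

\section{Proof of Theorem \ref{liou}}

Write $E_s=B_{4s}\setminus\overline{B_s}$ and
$[\varphi]_s=\fint_{E_s}|\varphi-\varphi_{E_s}|\,dx$, and let $M(R)=\fint_{E_R}|u|\,dx$.
Fix $r$ with $\int_{B_r}|Du|^2\,dx>0$. For $s\ge r$, apply Lemma \ref{decay} with
$t=3s/2$, and then Lemma \ref{grad} to $u(s\,\cdot)-u_{E_s}$ on
$B_3\setminus\overline{B_{3/2}}\Subset E_1$. We obtain $c>0$ such that
\begin{equation}\label{low}
[u]_s\ge cs^{-\gamma}\qquad\forall s\ge r.
\end{equation}
As $[u]_R\le2M(R)$, the case $n\ge11$ follows.

For $n=10$ we add up \eqref{low} over scales by means of a Newtonian potential, an idea
taken from \cite[Proposition 1.9]{PZZ}. Let $\Gamma(x)=c_n|x|^{2-n}$ be the fundamental
solution of $-\Delta$, and let $R>8r$. Write $u=P+H$, where
$P=\Gamma*(f(u)\chi_{B_{2R}})\ge0$ is superharmonic and $H$ is harmonic in $B_{2R}$.
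For $3R<t<4R$, Green's formula gives
\[
u(0)-\fint_{\partial B_t}u=\int_{B_t}\big(\Gamma(y)-c_nt^{2-n}\big)f(u(y))\,dy
\ge\tfrac12P(0).
\]
Averaging in $t$, we get $P(0)\le2|u(0)|+CM(R)$.

Since $[\Gamma(\cdot-y)]_s\le C\min\{s|y|^{1-n},s^{2-n}\}$, Fubini's theorem yields
\[
\int_0^\infty[P]_s\,\frac{ds}s\le C\int_{B_{2R}}|y|^{2-n}f(u(y))\,dy\le CP(0).
\]
In $B_{2R}$ the spherical means of $|H|$ about the origin are nondecreasing, and those of
$P$ are at most $P(0)$. So for $s\le R/8$ the gradient estimate for harmonic functions
gives
\[
[H]_s\le8s\sup_{B_{R/2}}|DH|\le\frac{Cs}R\fint_{B_{2R}\setminus B_R}|H|\,dx
\le\frac{Cs}R\big(M(R)+P(0)\big).
\]
Combining these bounds with \eqref{low}, where now $\gamma=0$, we arrive at
\[
c\log\frac R{8r}\le\int_r^{R/8}\big([P]_s+[H]_s\big)\frac{ds}s
\le C\big(|u(0)|+M(R)\big).
\]
For large $R$ this is the asserted lower bound.\qed

\begin{thebibliography}{99}\small

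\bibitem{A} D. R. Adams, A note on Riesz potentials, Duke Math. J. 42 (1975), 765--778.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the
sliding method, Bol. Soc. Brasil. Mat. (N.S.) 22 (1991), 1--37.

\bibitem{BG} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic equations
involving measure data, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{B} H. Brezis, Is there failure of the inverse function theorem?, in: Morse
Theory, Minimax Theory and Their Applications to Nonlinear Differential Equations,
International Press, 2003, 23--33.

\bibitem{BV} H. Brezis and J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic
problems, Rev. Mat. Univ. Complut. Madrid 10 (1997), 443--469.

\bibitem{C10} X. Cabr\'e, Regularity of minimizers of semilinear elliptic problems up to
dimension 4, Comm. Pure Appl. Math. 63 (2010), 1362--1380.

\bibitem{C22} X. Cabr\'e, H\"older regularity of stable solutions to semilinear elliptic
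equations up to $\R^9$: full quantitative proofs, arXiv:2205.11352.

\bibitem{CC} X. Cabr\'e and A. Capella, Regularity of radial minimizers and extremal
solutions of semilinear elliptic equations, J. Funct. Anal. 238 (2006), 709--733.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, Stable solutions to
semilinear elliptic equations are smooth up to dimension 9, Acta Math. 224 (2020),
187--252.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Some continuation and variational
methods for positive solutions of nonlinear elliptic eigenvalue problems, Arch. Rational
Mech. Anal. 58 (1975), 207--218.

\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions and R. D. Nussbaum, A priori estimates and
existence of positive solutions of semilinear elliptic equations, J. Math. Pures Appl. 61
(1982), 41--63.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via
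the maximum principle, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{HZZ} L.-H. Huang, Y. Zhou and W. Zou, Interior regularity for stable solutions
of semilinear elliptic equations with sign-changing nonlinearities, arXiv:2610.21641.

\bibitem{N} G. Nedev, Regularity of the extremal solution of semilinear elliptic
equations, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 997--1002.

\bibitem{PZZ} F. Peng, Y. R.-Y. Zhang and Y. Zhou, Optimal regularity \& Liouville
property for stable solutions to semilinear elliptic equations in $\R^n$ with $n\ge10$,
arXiv:2105.02535.

\bibitem{SZ} P. Sternberg and K. Zumbrun, Connectivity of phase boundaries in strictly
convex domains, Arch. Rational Mech. Anal. 141 (1998), 375--400.

\bibitem{V} S. Villegas, Asymptotic behavior of stable radial solutions of semilinear
elliptic equations in $\R^N$, J. Math. Pures Appl. 88 (2007), 241--250.

\end{thebibliography}
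\end{document}
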